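# Data Rates for Stabilizing Vector Systems over Time-Varying Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mean-square stabilization of a linear system whose sensors reach a controller through digital channels with randomly varying rates. The rates are driven by a finite Markov chain, the disturbances may be unbounded, and past symbols are fed back to the sensors. For scalar plants the exact stabilizability condition is known. For vector plants the available necessary and sufficient conditions differ, even with one sensor and independent rates. We close this gap for any system matrix and any number of sensors: stabilization is possible if and only if finitely many explicit spectral radii are less than one. The proposed encoder-decoder pair quantizes a prediction error against a zooming-in scale. The scale is a matrix that follows the realized rates, so the division of the bits among the modes is never fixed in advance.

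## 1 Introduction

How much information a feedback loop needs is a basic question of networked control. For a channel of constant rate, the data-rate theorem answers it: the rate must exceed the sum of the logarithms of the moduli of the unstable eigenvalues [1, 2]. Wireless links, however, fade and drop packets. Their average rate then no longer decides mean-square stability, because rare stretches of poor service dominate the second moment.

Minero, Franceschetti, Dey and Nair [3] found the exact condition for a scalar plant with independent, identically distributed (i.i.d.) rates. It was extended to Markov channels in [4, 5]. For vector plants, these papers give necessary conditions and different sufficient conditions, the latter based on a preassigned division of the rate among the modes. To the best of our knowledge, the gap has remained open since [3]. Anytime capacity [6] gives an operational description of such problems, and an exact condition for two-dimensional plants over a lossy Gaussian channel appears in [7]. Systems with several sensors have been treated for non-random rates under structural hypotheses [8, 9].

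In this paper, we determine the exact condition for vector plants with any number of sensors. We start from the encoder-decoder pair that Lei, Yi, Shi and Anderson [10] used to solve network linear equations, which has its roots in [11, 12]. Sender and receiver keep identical predictors, the prediction error is quantized relative to a common shrinking scale, and an induction shows that the quantizer does not saturate. In [10] the scale is a predetermined number. We replace it by a positive definite matrix driven by the channel, and obtain the following results.

(i) Stabilization is possible if one inequality holds for each set of sensors and each dimension $j$. The inequality compares the growth of $j$-dimensional volumes in the subspace hidden from those sensors with the rate available to the remaining ones.

(ii) Under nondegenerate disturbances the same inequalities are necessary. In particular, for one sensor the necessary condition of [3] is also sufficient.

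Several ingredients are borrowed. Serving the most uncertain direction first appears in [13], and its analogue for queues is known to optimize overflow exponents [14]. Our sensors avoid duplicating each other by an incremental form of Slepian–Wolf binning [15], with groups decoded in a manner related to [16]. Our Lyapunov function resembles the Margulis functions of [17]. The treatment of unbounded noise follows [2], and the converse extends the entropy-power argument of [2, 3, 5]. The new step is to show that no received bit is wasted, simultaneously for every set of sensors, and to convert this into contraction in mean square.

Section 2 states the problem and the algorithm. Section 3 proves sufficiency and gives examples, Section 4 proves necessity, and Section 5 concludes.

*Notation and Terminology.* Logarithms are natural. We write $|\cdot|$ for the Euclidean norm or the cardinality, $\|\cdot\|$ for the operator norm, and $\rho(\cdot)$ for the spectral radius. For $\Sigma\succeq0$, let $\mathcal E(\Sigma)=\{\Sigma^{1/2}y:|y|\le1\}$. For a matrix $X$ with $j$ columns, $\operatorname{vol}X=\det(X^\top X)^{1/2}$. The indicator vector of a set $\mathcal G$ is $1_{\mathcal G}$, and $t(\mathcal G)=\sum_{i\in\mathcal G}t_i$.

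## 2 Problem Statement and Algorithm Design

### 2.1 Linear Systems over Time-Varying Channels

Consider a plant with state in $\mathbb R^n$ and sensors $\mathcal V=\{1,\dots,L\}$:
$$x_{k+1}=Ax_k+Bu_k+w_k,\qquad y_{i,k}=C_ix_k+v_{i,k},\quad i\in\mathcal V. \tag{1}$$

The channel state $S_k$ is a stationary irreducible Markov chain on a finite set, with transition matrix $\Pi$. In slot $k$, sensor $i$ delivers one symbol from an alphabet of size $M_i(S_k)\ge1$. Size one means that nothing is delivered. Put $r_i=\log M_i$ and $\bar r=\max_{i,s}r_i(s)$.

At time $k$, sensor $i$ knows its measurements so far, $S_0,\dots,S_k$, and all symbols sent before time $k$. The controller knows $S_0,\dots,S_k$ and all symbols up to time $k$. For $L=1$ the feedback of symbols is vacuous, and this is the channel model of [3, 5]. The system is *mean-square stabilizable* if some choice of encoders and controller gives $\sup_k\mathbb E|x_k|^2<\infty$.

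Let $\mathcal N_i=\bigcap_{l<n}\ker C_iA^l$ be the unobservable subspace of sensor $i$, and let $P_i$ be the orthogonal projection onto $\mathcal N_i^\perp$. For $\mathcal I\subseteq\mathcal V$, put $\mathcal N_{\mathcal I}=\bigcap_{i\in\mathcal I}\mathcal N_i$, with $\mathcal N_\emptyset=\mathbb R^n$. This subspace is $A$-invariant. List the eigenvalues of $A|_{\mathcal N_{\mathcal I}}$, with multiplicity and by decreasing modulus, as $\lambda_1(\mathcal I),\lambda_2(\mathcal I),\dots$. Define
$$\varrho(\mathcal I,j)=|\lambda_1(\mathcal I)\cdots\lambda_j(\mathcal I)|^{2/j}\,\rho(\Pi D_{\mathcal I,j}),\qquad D_{\mathcal I,j}=\operatorname{diag}_s\Big(e^{-\frac2j\sum_{i\notin\mathcal I}r_i(s)}\Big).$$
We will show that the decisive condition is
$$\varrho(\mathcal I,j)<1\quad\text{for all }\mathcal I\subseteq\mathcal V\text{ and }1\le j\le\dim\mathcal N_{\mathcal I}. \tag{2}$$

### 2.2 Distributed Quantized Algorithm

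We impose the following assumptions.

**A1** $(A,B)$ is stabilizable, and $C_i\neq0$ for all $i$.

**A2** The chain, $x_0$, the vectors $w_k$ and the vectors $v_k=(v_{i,k})_i$ are mutually independent. For some $\epsilon_0>0$, the moments of order $2+\epsilon_0$ of $x_0,w_k,v_k$ are uniformly bounded.

Fix $K$ with $\rho(A+BK)<1$. The algorithm has four further parameters: a frame length $\tau>n$ and constants $\delta\in(0,1)$, $\chi\ge1$ and $Z\ge1/\delta$. Set
$$b=\sqrt\tau,\quad \nu=(L+1)\log\tau,\quad \beta=L\tau\bar r+\tfrac n2\log(1+L),\quad c_0=4+9L.$$

All parties keep a predictor $\hat x_k$ and a scale matrix $\Sigma$, starting from $0$ and $\delta ZI$. The control is $u_k=K\hat x_k$, and within a frame $\hat x_{k+1}=A\hat x_k+Bu_k$.

We describe one frame, numbering its slots $0,\dots,\tau-1$. Let $e=x-\hat x$ at its start. Write $\Sigma=FF^\top$, where $F=U\operatorname{diag}(\sigma_1,\dots,\sigma_n)$, $U$ is orthogonal and $\sigma_1\ge\dots\ge\sigma_n$.

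In the first $n$ slots, sensor $i$ sees $C_iA^le$, $l<n$, up to noise. Applying the pseudoinverse of its observability matrix, it obtains an estimate $\xi_i$ of $P_ie$. Put
$$\bar w=\sum_{l<\tau}A^{\tau-1-l}w_l,\qquad W=\max\Big\{|\bar w|,\ \max_i|\xi_i-P_ie|\Big\}.$$
The variable $W$ depends only on the noise in this frame. For fixed $\tau$, its moment of order $2+\epsilon_0$ is bounded uniformly over frames.

Sensor $i$ works on the most uncertain direction that it can see. This is a unit vector $d_i\in\mathcal N_i^\perp$ maximizing $|F^\top d_i|$. Define
$$\omega_i=|F^\top d_i|=\|P_iF\|,\qquad \psi_i=F^\top d_i/\omega_i,\qquad \zeta_i=d_i^\top\xi_i/\omega_i.$$
Then $|\psi_i|=1$, and $e=Fy$ implies $|\zeta_i-\psi_i^\top y|\le W/\sigma_n$.

For a vector $m$ of nonnegative integers and $\mathcal T\subseteq\mathcal V$, let
$$J_{\mathcal T}(m)=I+\sum_{i\in\mathcal T}e^{2bm_i}\psi_i\psi_i^\top,\qquad h_{\mathcal T}(m)=\tfrac12\log\det J_{\mathcal T}(m).$$
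We omit the subscript when $\mathcal T=\mathcal V$. Each frame starts with depths $m=0$ and counters $t=0$. It uses multipliers $\alpha\in[0,1)^L$ that depend only on $\Sigma$ and are chosen in Lemma 2.

**Encoder.** After the first $n$ slots, sensor $i$ uses its first slot with $M_i\ge2$ to report whether $|\xi_i|>2\sigma_1$. A positive report is called a *flag*. Its later slots are *data slots*, in which it describes the fractional part of $\alpha_iq_i$, where
$$q_i=\lfloor e^{b(m_i+1)}\zeta_i\rfloor .$$
Starting from $[0,1)$, it divides the current interval into $M_i(S_k)$ equal parts and sends the index of the part containing that number. It then adds $r_i(S_k)$ to $t_i$, so the current interval has length $e^{-t_i}$.

At the end of every slot, all parties use a common tie-breaking rule to select a possibly empty set $\mathcal G\subseteq\mathcal V$ maximizing
$$t(\mathcal G)-\nu|\mathcal G|-h(m+1_{\mathcal G}). \tag{3}$$
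Each $i\in\mathcal G$ increases $m_i$ by one, resets $t_i$ to zero, and begins describing its new $q_i$. This schedule depends only on $\Sigma$ and the channel states.

**Decoder.** Call a pair $(y,\tilde\zeta)$ *admissible* if $|y|\le1$, $|\tilde\zeta_i-\psi_i^\top y|\le e^{-\beta}$ for all $i$, and $\tilde\zeta$ would have produced the data symbols received in the frame. The decoder takes $\hat y$ from an admissible pair by a fixed rule, and takes $\hat y=0$ if there is none.

**Algorithm 1 (end of a frame).** With $m$ the final depth vector, put
$$\tilde\Sigma=2c_0\,A^\tau FJ(m)^{-1}F^\top(A^\tau)^\top,\qquad \Sigma^\circ=\tilde\Sigma+\delta\max\{\sigma_1^2,Z\}\,I.$$

- If no flag was received, add $A^\tau F\hat y$ to the predictor and set $\Sigma'=\Sigma^\circ$.
- If a flag was received, make no correction and set $\Sigma'=\chi^2\sigma_1^2I$.

Primes denote values at the start of the next frame. Thus $e'=A^\tau(e-F\hat y)+\bar w$ in the first case and $e'=A^\tau e+\bar w$ in the second. In all frames $\Sigma\succeq\delta ZI\succeq I$.

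## 3 Achievable Data Rates

### 3.1 Stability Result

We call the quantizer *saturated* if $e\notin\mathcal E(\Sigma)$. Let $R(\mathcal T)$ be the sum of $r_i(S_k)$ over $i\in\mathcal T$ and all slots of the frame. Write $\mathbb E_-$ for expectation given everything before the frame.

**Proposition 1 (Non-Saturation).** *For all large $\tau$ the following hold.*

*(i) For every $\Sigma$ and every channel realization, the final depths satisfy $bm_i\le\beta$ and*
$$h_{\mathcal T}(m)\ge R(\mathcal T)-\Delta_\tau\quad\text{for all }\mathcal T\subseteq\mathcal V,$$
*where $\Delta_\tau=O(\sqrt\tau\log\tau)$ depends only on $\tau,n,L,\bar r$.*

*(ii) Suppose $\delta Z\ge2W_0^2e^{2\beta}$. If the quantizer is unsaturated and $W\le W_0$, then no flag is sent and the quantizer is unsaturated in the next frame.*

To measure the size of the scale matrix, define
$$g_j(\Sigma)=(\sigma_1^2\cdots\sigma_j^2)^{1/j},\qquad V(\Sigma)=\sum_{j=1}^n\kappa_jg_j(\Sigma).$$
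On positive semidefinite matrices, $V$ is continuous, monotone and homogeneous of degree one.

**Proposition 2 (Contraction).** *Let (2) hold. For all large $\tau$ there are positive weights $\kappa_1=1,\kappa_2,\dots,\kappa_n$ such that $\mathbb E_-V(\tilde\Sigma)\le\frac18V(\Sigma)$ for every $\Sigma\succ0$.*

The proofs are given in Sections 3.4.2 and 3.4.3. Together they yield the first main result, proved in Section 3.4.4.

**Theorem 1 (Sufficient Data Rate).** *Suppose A1, A2 and (2) hold. Then $\tau,\delta,\chi,Z$ can be chosen so that Algorithm 1 gives $\sup_k\mathbb E|x_k|^2<\infty$.*

**Remark 1.** The theorem allows Jordan blocks, complex or repeated eigenvalues, and arbitrary overlaps between the sensors' observations. The channels may be correlated with one another through the common state $S_k$.

### 3.2 Numerical Examples

**Example 1.** Take one sensor, $A=\operatorname{diag}(1.8,1.25)$ and $B=C=I$. Each slot independently delivers two bits with probability $3/4$, and nothing otherwise. Then
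$$\varrho(\emptyset,1)=3.24\big(\tfrac14+\tfrac3{64}\big)\approx0.962,\qquad \varrho(\emptyset,2)=2.25\big(\tfrac14+\tfrac3{16}\big)\approx0.984,$$
so the system is stabilizable. If mode $i$ were instead assigned a fixed share of $R_i$ bits per packet, it would need $\lambda_i^2(\frac14+\frac34\,4^{-R_i})<1$. This requires $R_1>1.83$ and $R_2>0.47$, which no division of two bits provides.

**Example 2.** Let $A=\lambda I_2$ and $B=I$. Three sensors measure the first coordinate, the second coordinate and their sum. Each channel independently delivers an $M$-ary symbol with probability $1/2$. With $\varphi(\theta)=(1+M^{-\theta})/2$, condition (2) becomes
$$\lambda^2<\min\{\varphi(1)^{-3},\ \varphi(2)^{-2}\}.$$
For $M=2$ the threshold for $|\lambda|$ is about $1.540$, set by area growth against all three channels. For $M=4$ it is about $1.882$, set by a line hidden from one sensor.

### 3.3 Discussion: Scope of the Result

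For $L\ge2$ we use the feedback of past symbols, and we make no claim about the problem without it. The frame length and the bound on the second moment may be large when (2) is nearly tight. We have not optimized these quantities or the decoding effort.

### 3.4 Proof of Statements

#### 3.4.1 Preliminary Lemmas

**Lemma 1.** *Let $\mathcal G$ maximize (3).*

*(a) Just before the update, every $\mathcal G'\subseteq\mathcal G$ satisfies*
$$t(\mathcal G')\ge\nu|\mathcal G'|+h(m+1_{\mathcal G})-h(m+1_{\mathcal G\setminus\mathcal G'}).$$

*(b) Initially and after every update, every $\mathcal H\subseteq\mathcal V$ satisfies*
$$t(\mathcal H)\le\nu L+h(m+1_{\mathcal H})-h(m).$$

*(c) At all times, $bm_i\le\beta$ and $t_i\le\nu L+b+\bar r$.*

*Proof.* For (a), compare $\mathcal G$ with $\mathcal G\setminus\mathcal G'$ in (3). For (b), compare $\mathcal G$ with $\mathcal G\cup\mathcal H$. This bounds $t(\mathcal H\setminus\mathcal G)$, and the claim follows because the counters on $\mathcal G$ are reset and $h$ is increasing.

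For (c), part (a) with $\mathcal G'=\mathcal G$ shows that an update increases $h$ by at most the sum of the counters it resets. Hence
$$bm_i\le h(m)\le h(0)+L\tau\bar r\le\beta.$$
Moreover, $h(m+1_{\{i\}})-h(m)\le b$, since $e^{2bm_i}\psi_i^\top J(m)^{-1}\psi_i\le1$. By (b), $t_i\le\nu L+b$ after each update, and one slot adds at most $\bar r$. $\square$

**Lemma 2.** *Let $\tau$ be large in terms of $n,L,\bar r$. For every $\Sigma$ there is $\alpha$ with the following property. For every channel realization, any two pairs $(y,\zeta)$ and $(\tilde y,\tilde\zeta)$ that are admissible for the same data symbols satisfy*
$$(y-\tilde y)^\top J(m)(y-\tilde y)\le c_0$$
*at the final depths $m$.*

*Proof.* Put $z=y-\tilde y$. Suppose the two pairs have the same integer $q_i$ whenever sensor $i$ is selected, up to the time when the depths are $m$. Then
$$|\psi_i^\top z|\le3e^{-bm_i}\quad\text{for all }i.$$
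For $m_i=0$ this follows from $|z|\le2$. For $m_i\ge1$ it follows from $|\zeta_i-\tilde\zeta_i|<e^{-bm_i}$ and $e^{-\beta}\le e^{-bm_i}$. Consequently $z^\top J(m)z\le c_0$. It therefore suffices to exclude a first update at which the integers differ.

At such an update, let $m$ be the current depths and $\mathcal G$ the selected set. Let $\mathcal G'\subseteq\mathcal G$ be the nonempty set on which the integers differ, and put $m^*=m+1_{\mathcal G\setminus\mathcal G'}$. The argument above gives $z^\top J(m^*)z\le c_0$.

Let $\Psi$ have the rows $e^{b(m_i+1)}\psi_i^\top$, $i\in\mathcal G'$. The vector $p=(q_i-\tilde q_i)_{i\in\mathcal G'}$ has nonzero integer entries and satisfies $\|p-\Psi z\|_\infty\le3$. Let $\mathcal D$ be the set of all such integer vectors, as $z$ ranges over $z^\top J(m^*)z\le c_0$.

With $Y=\Psi J(m^*)^{-1}\Psi^\top$, the unit cubes centered at the points of $\mathcal D$ lie in $\mathcal E(c(I+Y))$, where $c$ depends only on $L$. Also,
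$$\det(I+Y)=\frac{\det(J(m^*)+\Psi^\top\Psi)}{\det J(m^*)},\qquad J(m^*)+\Psi^\top\Psi\preceq2J(m+1_{\mathcal G}).$$
Comparing volumes gives
$$|\mathcal D|\le c_1e^{D},\qquad D=h(m+1_{\mathcal G})-h(m^*),$$
where $c_1$ depends only on $n$ and $L$.

The two pairs produced the same symbols. Hence, with $k_i=\lfloor t_i\rfloor$,
$$\operatorname{dist}(\alpha_ip_i,\mathbb Z)<e^{-k_i}\quad\text{for all }i\in\mathcal G', \tag{4}$$
and Lemma 1(a) gives $k(\mathcal G')\ge D+\nu-L$.

Now choose $\alpha$ uniformly at random. For fixed $p$, event (4) has probability at most $2^Le^{-k(\mathcal G')}$. So for a fixed tuple $(m,\mathcal G,\mathcal G',k)$ with $k(\mathcal G')\ge D+\nu-L$, the probability that (4) holds for some $p\in\mathcal D$ is at most $c_1(2e)^Le^{-\nu}$. By Lemma 1(c), each $m_i$ and $k_i$ is $O(\sqrt\tau)$, so there are $O(\tau^L)$ tuples. The total probability is $O(1/\tau)$, and a suitable $\alpha$ exists. $\square$

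#### 3.4.2 Proof of Proposition 1

(i) The depth bound is Lemma 1(c). It implies that at most $L\beta/b$ updates have $\mathcal G\ne\emptyset$.

Consider one such update and put $\mathcal H=\mathcal G\cap\mathcal T$. Applying Lemma 1(b) at the end of the preceding slot, we find
$$t(\mathcal H)\le L(\nu+\bar r)+h(m+1_{\mathcal H})-h(m).$$
For $E\succeq0$, the ratio $\det(X+E)/\det X=\det(I+E^{1/2}X^{-1}E^{1/2})$ decreases as $X\succ0$ increases. Since $J(m)\succeq J_{\mathcal T}(m)$,
$$h(m+1_{\mathcal H})-h(m)\le h_{\mathcal T}(m+1_{\mathcal G})-h_{\mathcal T}(m).$$

Sum over the updates, and note that $h_{\mathcal T}(0)\ge0$. The counters remaining at the end total at most $L(\nu L+b)$. The slots preceding the data slots contribute at most $L(n+1)\bar r$. Thus (i) holds with
$$\Delta_\tau=L^2(\nu+\bar r)\beta/b+L(\nu L+b)+L(n+1)\bar r.$$

(ii) Write $e=Fy$ with $|y|\le1$. Since $W\le W_0\le\sigma_ne^{-\beta}$, we have $|\xi_i|\le2\sigma_1$ for all $i$, and the true pair $(y,\zeta)$ is admissible. Lemma 2 gives $A^\tau F(y-\hat y)\in\mathcal E(\tilde\Sigma/2)$. Also $\bar w\in\mathcal E(\delta ZI/2)$.

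Comparing support functions shows that $\mathcal E(X)+\mathcal E(Y)\subseteq\mathcal E(2X+2Y)$. Hence $e'\in\mathcal E(\Sigma^\circ)$. $\blacksquare$

#### 3.4.3 Proof of Proposition 2

Put $a=\max\{1,\|A^\tau\|\}$. Let $a_\tau(\mathcal I,j)$ be the maximum of $\operatorname{vol}(A^\tau U_1)$ over matrices $U_1$ with $j$ orthonormal columns in $\mathcal N_{\mathcal I}$. It is the norm of the $j$th exterior power of $A^\tau|_{\mathcal N_{\mathcal I}}$.

Let $\mu_\tau(\mathcal I,j)$ be the largest row sum of $(\Pi D_{\mathcal I,j})^\tau$. By the Markov property,
$$\mathbb E_-e^{-\frac2jR(\mathcal V\setminus\mathcal I)}\le\mu_\tau(\mathcal I,j).$$
Gelfand's formula gives $(a_\tau^{2/j}\mu_\tau)^{1/\tau}\to\varrho(\mathcal I,j)<1$. Since $\Delta_\tau=o(\tau)$,
$$e^{2\Delta_\tau}\,a_\tau(\mathcal I,j)^{2/j}\,\mu_\tau(\mathcal I,j)\longrightarrow0. \tag{5}$$
Fix $\tau$ so large that all these quantities are below $2^{-n-7}/c_0$. Put $\eta=1/(32nc_0a^2)$, and let $\Gamma$ be a large number to be fixed below.

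*Choice of weights.* Call $j$ *dominant* if $\kappa_jg_j(\Sigma)\ge\eta V(\Sigma)$. For a dominant $j<n$,
$$\frac{\sigma_j^2}{g_j}=\Big(\frac{g_j}{g_{j-1}}\Big)^{j-1}\ge\Big(\frac{\eta\kappa_{j-1}}{\kappa_j}\Big)^{j-1},\qquad \frac{\sigma_{j+1}^2}{g_j}=\Big(\frac{g_{j+1}}{g_j}\Big)^{j+1}\le\Big(\frac{\kappa_j}{\eta\kappa_{j+1}}\Big)^{j+1},$$
where the first ratio equals $1$ for $j=1$. We can therefore choose $\kappa_2,\dots,\kappa_n$ successively so that every dominant $j$ satisfies $\sigma_j\ge\Gamma\sigma_{j+1}$, with the convention $\sigma_{n+1}=0$.

*Non-dominant indices.* Since $J\succeq I$, the $l$th eigenvalue of $\tilde\Sigma$ is at most $2c_0a^2\sigma_l^2$. Hence the non-dominant indices contribute at most $2c_0a^2n\eta V(\Sigma)=V(\Sigma)/16$ to $V(\tilde\Sigma)$.

*Dominant indices.* Fix a dominant $j$ and put
$$\mathcal I=\{i:\omega_i<\Gamma^{-1/2}\sigma_j\},\qquad \mathcal T=\mathcal V\setminus\mathcal I.$$
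These sets are determined before the frame begins. Let $U_1$ and $F_1$ consist of the first $j$ columns of $U$ and $F$. Below, $o(1)$ refers to $\Gamma\to\infty$ with $\tau$ fixed. It is uniform in $\Sigma$ and in the channel realization.

For $i\in\mathcal I$ we have $\|P_iU_1\|\le\omega_i/\sigma_j<\Gamma^{-1/2}$. Any limit of such matrices $U_1$ as $\Gamma\to\infty$ has its columns in $\mathcal N_{\mathcal I}$. By compactness, $j\le\dim\mathcal N_{\mathcal I}$ for large $\Gamma$, and
$$\operatorname{vol}(A^\tau U_1)\le a_\tau(\mathcal I,j)+o(1). \tag{6}$$

For $i\in\mathcal T$, split $\psi_i=(\psi_{i1},\psi_{i2})$ with $\psi_{i1}\in\mathbb R^j$. Then $|\psi_{i2}|\le\sigma_{j+1}/\omega_i\le\Gamma^{-1/2}$. Put
$$J_1=I_j+\sum_{i\in\mathcal T}e^{2bm_i}\psi_{i1}\psi_{i1}^\top .$$
Because $bm_i\le\beta$, for large $\Gamma$ we have
$$\|J_{\mathcal T}(m)-\operatorname{diag}(J_1,I)\|\le2Le^{2\beta}\Gamma^{-1/2}\le\tfrac12.$$
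It follows that $J(m)^{-1}\preceq2\operatorname{diag}(J_1^{-1},I)$ and $\det J_1\ge2^{-n}e^{2h_{\mathcal T}(m)}$. Therefore
$$\tilde\Sigma\preceq4c_0\big(Y+a^2\sigma_{j+1}^2I\big),\qquad Y=A^\tau F_1J_1^{-1}F_1^\top(A^\tau)^\top.$$

The $j$ largest eigenvalues $\upsilon_l$ of $Y$ satisfy $\upsilon_l\le a^2\sigma_l^2$. Their product is $\operatorname{vol}(A^\tau U_1)^2g_j(\Sigma)^j/\det J_1$. Using $\sigma_{j+1}\le\sigma_l/\Gamma$ for $l\le j$ and expanding the product, we get
$$\prod_{l\le j}(\upsilon_l+a^2\sigma_{j+1}^2)\le\prod_{l\le j}\upsilon_l+g_j(\Sigma)^ja^{2j}\big((1+\Gamma^{-2})^j-1\big).$$
Take $j$th roots, and apply (6) and Proposition 1(i):
$$\frac{g_j(\tilde\Sigma)}{g_j(\Sigma)}\le2^{n+2}c_0\,e^{2\Delta_\tau}a_\tau(\mathcal I,j)^{2/j}e^{-\frac2jR(\mathcal T)}+o(1).$$
By the choice of $\tau$, the conditional expectation of the right side is at most $1/32+o(1)$. Fix $\Gamma$ so that this is at most $1/16$. Adding the dominant and non-dominant contributions proves the proposition. $\blacksquare$

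#### 3.4.4 Proof of Theorem 1

Let $\mathcal A$ be the set of sensors that get a slot in which to report. Put $a_*=\|A^\tau|_{\mathcal N_{\mathcal A}}\|$, with $a_*=0$ if $\mathcal N_{\mathcal A}=\{0\}$. On the event $\mathcal A=\mathcal I$ we have $R(\mathcal V\setminus\mathcal I)\le nL\bar r$. Hence
$$\mathbb E_-a_*^2\le e^{2nL\bar r}\sum_{\mathcal I:\,\mathcal N_{\mathcal I}\ne\{0\}}a_\tau(\mathcal I,1)^2\mu_\tau(\mathcal I,1).$$
By (5), we can fix $\tau$ so that this is at most $1/64$ and Propositions 1 and 2 apply.

Write $V=V(\Sigma)$ and $\bar\kappa=\sum_j\kappa_j$, so that $1\le\sigma_1^2\le V\le\bar\kappa\sigma_1^2$. By uniform continuity, choose $\delta$ with $V(X+\delta I)\le V(X)+\frac18$ whenever $X\succeq0$ and $\|X\|\le2c_0a^2$. Homogeneity and Proposition 2 then give
$$\mathbb E_-V(\Sigma^\circ)\le V/4+Z. \tag{7}$$

Choose $0<\epsilon\le\min\{\epsilon_0,1\}$ with $a^\epsilon\le2$ and $\delta^{-\epsilon/2}\le2$. Put $p=2+\epsilon$ and $\Phi=|e|^p/\sigma_1^\epsilon$. In either branch of Algorithm 1, $\sigma_1'\ge\sqrt\delta\,\sigma_1$.

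*Frames without a flag.* Here $|P_ie|\le2\sigma_1+W$ for all $i\in\mathcal A$. So the distance from $e$ to $\mathcal N_{\mathcal A}$ is at most a constant times $\sigma_1+W$. Since $|F\hat y|\le\sigma_1$, we obtain $|e'|\le a_*|e|+c(\sigma_1+W)$ for a constant $c$. Consequently
$$\Phi'\le16a_*^2\Phi+c'(\sigma_1^2+W^p),$$
and therefore
$$\mathbb E_-[\Phi';\ \text{no flag}]\le\Phi/4+c_2V. \tag{8}$$
The constant $c_2>0$ does not depend on $\chi$ or $Z$.

*Frames with a flag.* Here
$$\Phi'\le4\chi^{-\epsilon}(a^p\Phi+W^p),\qquad V'=\bar\kappa\chi^2\sigma_1^2\le\bar\kappa\chi^2V. \tag{9}$$
If the next frame starts saturated, then $|e'|>\chi\sigma_1$, and hence $V'\le\bar\kappa\Phi'$.

*The potential.* Put $\gamma=1/(8c_2)$. Choose $\chi$ with $16\chi^{-\epsilon}a^p(\bar\kappa+\gamma)\le\gamma$, and put $H=8\bar\kappa\chi^2$. Define
$$\Omega=V+H(V+\gamma\Phi)\,\mathbf 1\{\text{saturated}\}.$$
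We claim that, once $Z$ is suitably chosen,
$$\mathbb E_-\Omega'\le\Omega/2+\text{const}. \tag{10}$$

Suppose first that the quantizer is saturated. By (7) and (8),
$$\mathbb E_-[\Omega';\ \text{no flag}]\le(1+H)V/4+HV/8+H\gamma\Phi/4+\text{const}.$$
After a flag, $\Omega'\le\bar\kappa\chi^2V+H(\bar\kappa+\gamma)\Phi'$. By (9),
$$\mathbb E_-[\Omega';\ \text{flag}]\le HV/8+H\gamma\Phi/4+\text{const}.$$
The sum of these two bounds gives (10).

Suppose next that the quantizer is unsaturated, so that $\Omega=V$ and $|e|\le\sigma_1$. In either branch, $|e'|\le2a\sigma_1+W$. Hence $\Omega'\le c_3(V+Z+W^p)$, with $c_3$ independent of $Z$.

Choose $W_0$ so that $c_3\mathbb P(W>W_0)\le1/4$ in every frame. Then choose $Z$ with $\delta Z\ge\max\{1,2W_0^2e^{2\beta}\}$. On the event $W\le W_0$, Proposition 1(ii) gives $\Omega'=V(\Sigma^\circ)$. By (7), this event contributes at most $V/4+Z$. Its complement contributes at most $V/4+\text{const}$. This proves (10).

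By A2, the initial value of $\Omega$ has finite mean. So (10) bounds $\mathbb E\Omega$ uniformly over frames. We have $|e|^2\le V$ in the unsaturated case and $|e|^2\le V+\Phi$ always, so $\mathbb E|e|^2$ is bounded at frame boundaries.

Within a frame, the error $e_k=x_k-\hat x_k$ obeys $e_{k+1}=Ae_k+w_k$. It is therefore bounded in mean square at all times. Finally,
$$x_{k+1}=(A+BK)x_k-BKe_k+w_k$$
with $\rho(A+BK)<1$, which proves the theorem. $\blacksquare$

## 4 Minimal Data Rates

### 4.1 Converse Results

For necessity we add a nondegeneracy assumption of the kind used in [2, 3].

**A3** Each $w_k$ has a density, and the differential entropies of the $w_k$ are uniformly bounded below.

**Theorem 2 (Necessary Data Rate).** *Suppose A2 and A3 hold. If (1) is mean-square stabilizable, then (2) holds.*

Under A1–A3, condition (2) is thus necessary and sufficient. The case left open in [3, 5] is as follows.

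**Corollary 1 (One Sensor).** *Suppose A1–A3 hold, $L=1$ and $(A,C_1)$ is detectable. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$ by decreasing modulus. Then (1) is mean-square stabilizable if and only if*
$$|\lambda_1\cdots\lambda_j|^{2/j}\,\rho\big(\Pi\operatorname{diag}_s(M_1(s)^{-2/j})\big)<1,\qquad j=1,\dots,n.$$
*For i.i.d. rates of $R$ bits per slot, this reads $\mathbb E\big[(|\lambda_1\cdots\lambda_j|/2^R)^{2/j}\big]<1$ for every $j$.*

Indeed, the displayed inequalities are (2) for $\mathcal I=\emptyset$, while (2) for $\mathcal I=\{1\}$ is detectability.

### 4.2 Proof of Theorem 2

Fix $\mathcal I$, abbreviate $\lambda_l=\lambda_l(\mathcal I)$, and put $r(s)=\sum_{i\notin\mathcal I}r_i(s)$. If $\lambda_j=0$ there is nothing to prove, so assume $\lambda_j\ne0$.

*Indices at a spectral gap.* Suppose that $|\lambda_j|>|\lambda_{j+1}|$ or $j=\dim\mathcal N_{\mathcal I}$. Then $\mathcal N_{\mathcal I}=\mathcal N^+\oplus\mathcal N^-$, where both summands are real invariant subspaces and $\mathcal N^+$ carries $\lambda_1,\dots,\lambda_j$. Choose a complement $\mathcal N^c$ of $\mathcal N_{\mathcal I}$. In the corresponding coordinates,
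$$x^+_{k+1}=A_+x^+_k+A_{+c}x^c_k+B_+u_k+w^+_k,\qquad x^c_{k+1}=A_cx^c_k+B_cu_k+w^c_k.$$
The measurements of the sensors in $\mathcal I$ depend only on $x^c_k$ and $v_k$.

Condition on the channel path, which is independent of all noises. Let $\mathcal Y_k$ consist of $x_0^c$, the variables $w^c_l,v_l$ for $l<k$, and the symbols sent before time $k$ by sensors outside $\mathcal I$. By induction, $\mathcal Y_k$ determines $x_k^c$ and all earlier symbols and controls. Writing $\operatorname{Ent}$ for differential entropy, put
$$N_k=\exp\big(\tfrac2j\operatorname{Ent}(x_k^+\mid\mathcal Y_k)\big).$$

Reveal $v_k$ and the time-$k$ symbols of the sensors outside $\mathcal I$. This determines $u_k$ and lowers the conditional entropy of $x_k^+$ by at most $r(S_k)$. The vector $w_k$ is independent of $x_k^+$ and of everything revealed so far.

By A2 and A3, $\operatorname{Ent}(w_k^+\mid w_k^c)$ is uniformly bounded below. To see this, note that it is at least $\operatorname{Ent}(w_k^+,w_k^-,w_k^c)-\operatorname{Ent}(w_k^-,w_k^c)$, and that the last entropy is bounded above in terms of the second moment.

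The entropy power inequality [18] states that $e^{\frac2j\operatorname{Ent}(X+Y)}\ge e^{\frac2j\operatorname{Ent}X}+e^{\frac2j\operatorname{Ent}Y}$ for independent vectors in $\mathbb R^j$. It extends to conditional entropies by convexity of $(s,t)\mapsto\log(e^s+e^t)$. Hence, for a constant $c_4>0$,
$$N_{k+1}\ge|\det A_+|^{2/j}e^{-\frac2jr(S_k)}N_k+c_4. \tag{11}$$

Let $\pi$ be the stationary distribution of the chain. For $t\ge0$,
$$\mathbb E\,e^{-\frac2j\sum_{l=k-t}^{k-1}r(S_l)}=\pi^\top(\Pi D_{\mathcal I,j})^t\mathbf 1\ge\pi_{\min}\,\rho(\Pi D_{\mathcal I,j})^t.$$
Iterating (11) therefore gives $\mathbb EN_k\ge c_4\pi_{\min}\sum_{t<k}\varrho(\mathcal I,j)^t$. The Gaussian maximum-entropy bound gives $\mathbb E|x_k^+|^2\ge j\,\mathbb EN_k/(2\pi e)$. Mean-square stability forces $\varrho(\mathcal I,j)<1$.

*The remaining indices.* The function
$$\Lambda(\theta)=\log\rho\big(\Pi\operatorname{diag}_s(e^{-\theta r(s)})\big)=\lim_{t\to\infty}\tfrac1t\log\mathbb E\,e^{-\theta\sum_{l<t}r(S_l)}$$
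is convex and nonincreasing. The inequality $\varrho(\mathcal I,j)<1$ is equivalent to $f(j)<0$, where
$$f(j)=\sum_{l\le j}\log|\lambda_l|+\tfrac j2\Lambda(2/j).$$

Let $j_0+1,\dots,j_1$ be the maximal run of indices whose eigenvalues have modulus $|\lambda_j|$. On $[j_0,j_1]$, the first term of $f$ is affine in $j$. The second is convex for $j>0$, being the perspective of a convex function.

If $j_0\ge1$, the first part of the proof gives $f(j)\le\max\{f(j_0),f(j_1)\}<0$. If $j_0=0$, monotonicity of $\Lambda$ gives
$$f(j)/j=\log|\lambda_1|+\tfrac12\Lambda(2/j)\le f(j_1)/j_1<0.$$
This proves (2). $\blacksquare$

## 5 Conclusions

We have characterized mean-square stabilizability of vector linear systems over Markov time-varying digital channels, for any number of sensors with feedback and for unbounded disturbances. A zooming-in quantizer with a matrix-valued scale achieves the entropy bound for every set of sensors and every dimension at once. For one sensor, this closes the gap between the earlier necessary and sufficient conditions. Several sensors without feedback, and channels with undetected errors, remain for future work.
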